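\documentclass[11pt]{amsart}
\usepackage{a4wide,amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dCF}{C_{{\downarrow}\mathsf F}}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Suslin function spaces and quotients of $\sigma$-compact metrizable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
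A space is \emph{$F_\sigma$-quotient} if it is a quotient image of a $\sigma$-compact metrizable space. We prove that a Tychonoff space $X$ is $F_\sigma$-quotient if and only if $X$ is Ascoli and the function space $C_k(X)$ is Suslin, if and only if $C_k(X)$ is Suslin and sequentially complete. Consequently, for Ascoli spaces (in particular, for $k$-spaces) the Suslin, Lusin and $F_\sigma$-Lusin properties of $C_k(X)$ coincide, and each of them forces $X$ to be sequential. We also characterize the Ascoli spaces $X$ for which the space $\dCF(X)$ of continuous functions with the Fell hypograph topology is $C_\sigma$-Lusin or $F_\sigma$-Lusin. The latter holds for every $\sigma$-compact metrizable $X$. These results solve two problems of Banakh and Wang. Examples show that they are sharp.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Tychonoff spaces $X$ whose function spaces are continuous images of Polish spaces. We write $C_p(X)$ and $C_k(X)$ for the set $C(X)$ of continuous real-valued functions with the pointwise and the compact-open topology. We write $\dCF(X)$ for the same set with the \emph{Fell hypograph topology} \cite{McN}. A subbase of this topology is formed by the sets
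$$\lceil K;r\rceil=\{f:\max f(K)<r\}\quad\mbox{and}\quad\lceil U;r\rfloor=\{f:\sup f(U)>r\},$$
where $K\ne\emptyset$ is compact, $U\ne\emptyset$ is open and $r\in\IR$. The compact-open topology is finer than the other two.

A subset of a topological space is \emph{locally closed} if it is the intersection of an open and a closed set, and \emph{constructible} if it is a finite union of locally closed sets. Countable unions and countable intersections of constructible sets are called \emph{$C_\sigma$-sets} and \emph{$C_\delta$-sets}. Countable unions of $C_\delta$-sets are \emph{$C_{\delta\sigma}$-sets}. Following \cite{BW}, we call a space $Y$
\begin{itemize}
\item \emph{Suslin} if there is a continuous surjection $\xi:P\to Y$ from a Polish space $P$;
\item \emph{Lusin} if $\xi$ can be chosen bijective;
\item \emph{$\Gamma$-Lusin} if, in addition, $\xi$ can be chosen to map open sets to sets of the class $\Gamma$.
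\end{itemize}
Thus
$$\mbox{$F_\sigma$-Lusin $\Ra$ $C_\sigma$-Lusin $\Ra$ $C_{\delta\sigma}$-Lusin $\Ra$ Lusin $\Ra$ Suslin.}$$

A family $\cN$ of subsets of $X$ is a \emph{$k$-network} if, whenever a compact set $K$ lies in an open set $U$, finitely many members of $\cN$ contained in $U$ cover $K$. A Tychonoff space $X$ is
\begin{itemize}
\item an \emph{$\aleph_0$-space} if it has a countable $k$-network \cite{Mi};
\item \emph{$F_\sigma$-quotient} if it is a quotient image of a $\sigma$-compact metrizable space;
\item \emph{$G$-quotient} if it is a quotient image of a locally compact Polish space;
\item \emph{Ascoli} if every compact subset of $C_k(X)$ is equicontinuous \cite{BG};
\item \emph{sequentially Ascoli} if every convergent sequence in $C_k(X)$ is equicontinuous \cite{Gab}.
\end{itemize}
We have
$$\mbox{$F_\sigma$-quotient $\Ra$ sequential $\Ra$ $k$-space $\Ra$ Ascoli $\Ra$ sequentially Ascoli.}$$

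Our starting point is the following part of the main theorem of \cite{BW} (Theorem 1.7 there).

\begin{theorem}[Banakh, Wang]\label{t:BW} Let $X$ be a Tychonoff space.
\begin{enumerate}
\item If $X$ is $G$-quotient, then $\dCF(X)$ is $C_\sigma$-Lusin.
\item If $X$ is $F_\sigma$-quotient, then $C_p(X)$ and $C_k(X)$ are $F_\sigma$-Lusin and $\dCF(X)$ is $C_{\delta\sigma}$-Lusin.
\item $C_k(X)$ is Suslin iff $\dCF(X)$ is Suslin iff $C_p(X)$ is Suslin and $X$ is an $\aleph_0$-space. The same holds with ``Lusin'' in place of ``Suslin''.
\end{enumerate}
\end{theorem}

Converses to (2) were known in special cases. For separable metrizable $X$, Christensen \cite{Chr} proved that $C_k(X)$ is Suslin only if $X$ is $\sigma$-compact; see \cite{GK} for extensions. Banakh and Wang obtained the converse for metrizable spaces, and for quotients of metrizable spaces by closed nowhere dense subsets \cite[1.8, 1.10]{BW}. They asked whether it holds for all Lashnev spaces, that is, closed images of metrizable spaces \cite[Problem 1.12]{BW}. They also showed that mere $\sigma$-compactness of a sequential $\aleph_0$-space $X$ does not make $C_k(X)$ Suslin.

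Our main result gives the converse in the largest possible class of spaces. A \emph{bounded resolution} of $C_k(X)$ is a cover $(B_\alpha)_{\alpha\in\w^\w}$ of $C(X)$ such that $B_\alpha\subset B_\beta$ for $\alpha\le\beta$ (coordinatewise) and each $B_\alpha$ is uniformly bounded on every compact subset of $X$. A map onto $X$ is \emph{compact-covering} if every compact subset of $X$ is the image of a compact set.

\begin{theorem}\label{t:main} For every Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $F_\sigma$-quotient;
\item $X$ is the image of a zero-dimensional $\sigma$-compact metrizable space under a compact-covering quotient map;
\item $C_k(X)$ is Suslin and $X$ is Ascoli;
\item $C_k(X)$ is Suslin and $X$ is sequentially Ascoli;
\item $C_k(X)$ is Suslin and sequentially complete;
\item $C_k(X)$ has a bounded resolution and $X$ is a sequentially Ascoli $\aleph_0$-space.
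\end{enumerate}
\end{theorem}

Theorem~\ref{t:main} is proved in Section~\ref{s:main}, after preparations in Sections~\ref{s:towers}--\ref{s:Lusin}. Conditions (3)--(6) do not assume that $X$ is a $k$-space: sequentiality is part of the conclusion. Lashnev spaces are sequential, so Problem 1.12 of \cite{BW} has an affirmative answer.

For Ascoli spaces the theorem makes the conditions (4)--(11) of \cite[Theorem 1.7]{BW} equivalent. A space is \emph{universally $\w^\w$-based} if its finest compatible uniformity has a base $(U_\alpha)_{\alpha\in\w^\w}$ with $U_\beta\subset U_\alpha$ for $\alpha\le\beta$.

\begin{corollary}\label{c:main} For a sequentially Ascoli space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is $F_\sigma$-quotient;
\smallskip
\item $C_k(X)$ is $F_\sigma$-Lusin;
\item $C_p(X)$ is $F_\sigma$-Lusin and $X$ is an $\aleph_0$-space;
\item $\dCF(X)$ is $C_{\delta\sigma}$-Lusin;
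\smallskip
\item $C_k(X)$ is Lusin;
\item $C_p(X)$ is Lusin and $X$ is an $\aleph_0$-space;
\item $\dCF(X)$ is Lusin;
\smallskip
\item $C_k(X)$ is Suslin;
\item $C_p(X)$ is Suslin and $X$ is an $\aleph_0$-space;
\item $\dCF(X)$ is Suslin;
\smallskip
\item $X$ is separable and universally $\w^\w$-based.
\end{enumerate}
\end{corollary}

For separable Lashnev spaces the equivalence $(1)\Leftrightarrow(11)$ is due to Banakh \cite[7.8.10, 8.3.1]{Ban}.

The next two theorems determine when the class $C_{\delta\sigma}$ in (4) can be lowered. A set is \emph{regular closed} if it is the closure of an open set. A space is \emph{perfect} if all its open sets are $F_\sigma$-sets.

\begin{theorem}\label{t:Cs} For a sequentially Ascoli space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $\dCF(X)$ is $C_\sigma$-Lusin;
\item $X$ is $F_\sigma$-quotient and has a countable $k$-network each member of which is compact or regular closed.
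\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:Fs} For a sequentially Ascoli space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $\dCF(X)$ is $F_\sigma$-Lusin;
\item $\dCF(X)$ is Suslin and perfect;
\item $X$ is $F_\sigma$-quotient and has a countable $k$-network of regular closed sets.
\end{enumerate}
\end{theorem}

Both are proved in Section~\ref{s:Fell}. They yield an affirmative answer to \cite[Problem 1.9]{BW}. A space is \emph{weakly locally compact} if each of its compact subsets lies in a compact regular closed set.

\begin{corollary}\label{c:metr} If $X$ is a $\sigma$-compact metrizable space, or a weakly locally compact $F_\sigma$-quotient space, then $\dCF(X)$ is $F_\sigma$-Lusin.
\end{corollary}

The following examples, discussed in Section~\ref{s:ex}, mark the limits of these results. The first shows that the Borel classes in Theorem~\ref{t:BW}(1,2) are optimal for $\dCF(X)$.

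\begin{example}\label{ex:Fell} There is a countable $G$-quotient space $X$ such that $\dCF(X)$ is not $F_\sigma$-Lusin. There is a countable $F_\sigma$-quotient space $X$ such that $\dCF(X)$ is not $C_\sigma$-Lusin.
\end{example}

The second is a variation on a construction of Lutzer, van Mill and Pol \cite{LMP}. It shows that, without the Ascoli assumption, even the conditions (2), (5) and (8) of Corollary~\ref{c:main} are pairwise different.

\begin{example}\label{ex:filter} There are countable $\aleph_0$-spaces $X_1,X_2$ such that $C_k(X_1)$ is Suslin but not Lusin, and $C_k(X_2)$ is Lusin but not $F_\sigma$-Lusin.
\end{example}

\section{Towers of closed sets}\label{s:towers}

From now on $X$ is a nonempty Tychonoff space. We use the following standard facts; see \cite{Mi} and \cite[\S11]{Gru}. An $\aleph_0$-space is hereditarily Lindel\"of (hence normal) and hereditarily separable, its compact subsets are metrizable, and it has a countable $k$-network of closed sets. Every $F_\sigma$-quotient space is a sequential $\aleph_0$-space. If $C_k(X)$ has a countable network, in particular if it is Suslin, then $X$ is an $\aleph_0$-space.

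A \emph{tower} in $X$ is an increasing sequence $(F_n)_{n\in\w}$ of closed sets such that every compact subset of $X$ lies in some $F_n$. We call $X$ \emph{tower-determined} if for every tower $(F_n)$, each function $f:X\to\IR$ with continuous restrictions $f\rest F_n$ is continuous. Clearly, $k$-spaces are tower-determined.

The Ascoli property enters only through the next lemma. It is close in spirit to the description of sequentially Ascoli spaces by compact-finite families in \cite[\S2]{Gab}.

\begin{lemma}\label{l:tower} Let $X$ be normal. If $X$ is sequentially Ascoli or $C_k(X)$ is sequentially complete, then $X$ is tower-determined.
\end{lemma}

\begin{proof} Let $(F_n)$ be a tower and let all $f\rest F_n$ be continuous. Extend $f\rest F_n$ to $f_n\in C(X)$ by the Tietze theorem. On each compact set, $f_n=f$ for large $n$. So $(f_n)$ is a Cauchy sequence in $C_k(X)$ that converges pointwise to $f$. This settles the sequentially complete case.

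The functions $g_n=2^n(f_{n+1}-f_n)$ converge to zero in $C_k(X)$, and $f=f_0+\sum_n2^{-n}g_n$. If $X$ is sequentially Ascoli, then $\{g_n\}_{n\in\w}$ is equicontinuous, and hence the sum is continuous.
\end{proof}

\begin{lemma}\label{l:res} If $X$ is $F_\sigma$-quotient or $C_k(X)$ is Suslin, then $C_k(X)$ has a bounded resolution.
\end{lemma}

\begin{proof} If $C_k(X)$ is Suslin, take a continuous surjection $\w^\w\to C_k(X)$ and let $B_\alpha$ be the image of the compact set $\{\beta:\beta\le\alpha\}$.

Now let $p:Z\to X$ be a quotient map, where $(Z,d)$ is a metric space covered by nonempty compact sets $Z_n$, $n\in\w$. Let $B_\alpha$ consist of all $f\in C(X)$ such that
$$|f(p(z))|\le\alpha(n)\quad\mbox{whenever $n\in\w$ and }d(z,Z_n)<2^{-\alpha(n)}.$$
These sets are pointwise bounded and increase with $\alpha$. They cover $C(X)$, since a continuous function on $Z$ is bounded on a neighborhood of each $Z_n$.

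Suppose that $B_\alpha$ is unbounded on a compact set. As this set is metrizable, there are $f_i\in B_\alpha$ and a convergent sequence $x_i\to x$ with $|f_i(x_i)|\to\infty$. By pointwise boundedness we may assume that $x$ is not in $E=\{x_i\}_{i\in\w}$. Then $p^{-1}(E)$ is not closed, so some points $z_j\in p^{-1}(E)$ converge to a point $z\notin p^{-1}(E)$. Write $p(z_j)=x_{i_j}$. Since $p(z)\notin E$, we have $i_j\to\infty$. If $z\in Z_n$, then $|f_{i_j}(x_{i_j})|\le\alpha(n)$ for large $j$, a contradiction.
\end{proof}

\section{The space of convergent types}\label{s:types}

In this section and the next, $X$ is an $\aleph_0$-space and $\cN$ is a countable $k$-network of closed sets that contains $\emptyset$ and $X$ and is closed under finite unions and intersections. Coding points by convergent families of $k$-network elements goes back to Michael \cite[\S11]{Mi}. We use a version in which the non-convergent families form the remainder in a compact space.

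Identify the power set of $\cN$ with the compact metrizable space $2^\cN$. For $x\in X$ put $t_x=\{N\in\cN:x\in N\}$. For $E\subset X$ let $E^*$ be the closure of $\{t_x:x\in E\}$ in $2^\cN$. Elements of $T:=X^*$ are called \emph{types}. Every type contains $X$, does not contain $\emptyset$, and is closed under finite intersections. For $N\in\cN$ the set
$$N^*=\{t\in T:N\in t\}$$
is clopen in $T$, and $t_x\in N^*$ if and only if $x\in N$.

A type $t$ \emph{converges} to $x\in X$ if every neighborhood of $x$ contains a member of $t$. Members of $t$ are closed and pairwise intersect, so such a point $x$ is unique and belongs to all members of $t$. Let $M\subset T$ be the set of convergent types, and let $q:M\to X$ send each of them to its limit. Then $q(t_x)=x$ for all $x$. The map $q$ is continuous, because $q(M\cap N^*)\subset N$ for $N\in\cN$.

\begin{lemma}\label{l:seq} Let $t\in T$, and let $(x_i)$ be a sequence in $X$ with $t_{x_i}\to t$.
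\begin{enumerate}
\item If $t\in M$, then $x_i\to q(t)$.
\item If a subsequence of $(x_i)$ converges to $x$, then $t$ converges to $x$.
\item If $t\in M$ and $\cK\subset\cN$ is a $k$-network, then every neighborhood of $q(t)$ contains a member of $\cK\cap t$.
\end{enumerate}
\end{lemma}

\begin{proof} A set $N\in\cN$ contains almost all $x_i$ if $N\in t$, and only finitely many of them otherwise. This gives (1).

Let a subsequence converge to $x$, let $U\ni x$ be open, and let $\cK\subset\cN$ be a $k$-network. A tail of the subsequence together with $x$ is a compact subset of $U$. It is covered by finitely many members of $\cK$ contained in $U$. One of them contains $x_i$ for infinitely many $i$, and so belongs to $t$. This proves (2) and, in view of (1), also (3).
\end{proof}

Every type is a limit of some sequence $(t_{x_i})$, so (3) applies to all $t\in M$.

\begin{lemma}\label{l:cover} For every compact $K\subset X$ we have $K^*\subset M$ and $q(K^*)=K$. In particular, $q$ is compact-covering. If $\cA\subset\cN$ and $M\subset\bigcup_{N\in\cA}N^*$, then every compact subset of $X$ is covered by finitely many members of $\cA$.
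\end{lemma}

\begin{proof} Let $t\in K^*$, and choose $x_i\in K$ with $t_{x_i}\to t$. A subsequence of $(x_i)$ converges in $K$, so $t\in M$ and $q(t)\in K$ by Lemma~\ref{l:seq}(2). Also $q(t_x)=x$ for $x\in K$. Finally, the compact set $K^*$ is covered by finitely many sets $N^*$ with $N\in\cA$, and the corresponding sets $N$ cover $K$.
\end{proof}

\section{Bounded resolutions and quotient maps}\label{s:key}

We shall use the following theorem \cite[Theorem 3.3]{Chr}. Applying it to a remainder is also the idea of Christensen's proof in the metrizable case.

\begin{theorem}[Christensen]\label{t:Chr} A separable metrizable space $D$ is Polish if it has compact subsets $L_\alpha$, $\alpha\in\w^\w$, such that $L_\alpha\subset L_\beta$ for $\alpha\le\beta$ and every compact subset of $D$ lies in some $L_\alpha$.
\end{theorem}

\begin{lemma}\label{l:sigma} If $X$ is tower-determined and $C_k(X)$ has a bounded resolution, then $M$ is $\sigma$-compact.
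\end{lemma}

\begin{proof} Put $D=T\setminus M$. To a set $B\subset C(X)$ assign the compact set
$$L(B)=\bigcap_{n\in\w}\{x\in X:|f(x)|>n\mbox{ for some }f\in B\}^*.$$
Thus $t\in L(B)$ if and only if there are $x_i\in X$ and $f_i\in B$ with $t_{x_i}\to t$ and $|f_i(x_i)|\to\infty$. If $B$ is uniformly bounded on compact sets, then such a sequence $(x_i)$ does not converge. Hence $L(B)\subset D$ by Lemma~\ref{l:seq}(1).

\begin{claim}\label{cl:one} For any $t\in D$ and $F\in\cN\setminus t$ there is a continuous function $g:X\to[0,\infty)$ that vanishes on $F$ and satisfies $t\in L(\{g\})$.
\end{claim}

\begin{proof} Choose $x_i\in X\setminus F$ with $t_{x_i}\to t$. By Lemma~\ref{l:seq}(2), $(x_i)$ has no convergent subsequence, so the closure $E$ of $\{x_i\}_{i\in\w}$ is not compact. Being Lindel\"of, $E$ contains an infinite closed discrete subset. By the Tietze theorem, some continuous $h:X\to[0,\infty)$ is unbounded on $E$, and hence on $\{x_i\}_{i\in\w}$.

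Pass to a subsequence with $h(x_i)\to\infty$. Now the set $\{x_i\}_{i\in\w}$ is closed and disjoint from $F$. Take a continuous $\varphi:X\to[0,1]$ equal to $1$ on this set and to $0$ on $F$, and put $g=\varphi h$.
\end{proof}

\begin{claim}\label{cl:all} Every nonempty compact set $L\subset D$ is contained in $L(\{f\})$ for some $f\in C(X)$.
\end{claim}

\begin{proof} Let $\cA=\{N\in\cN:N^*\cap L=\emptyset\}$. We check that every $t\in M$ contains a member of $\cA$. Otherwise the compact sets $N^*\cap L$, $N\in t$, have the finite intersection property, and so some type $t'\in L$ contains $t$. But then $t'$ converges to $q(t)$, contrary to $L\subset D$.

The family $\cA$ is countable and closed under finite unions. By Lemma~\ref{l:cover}, it contains a tower $(F_n)$. Let $\{s_n\}_{n\in\w}$ be dense in $L$. Since $F_n\notin s_n$, Claim~\ref{cl:one} gives continuous functions $g_n\ge0$ with $g_n\rest F_n=0$ and $s_n\in L(\{g_n\})$.

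On each $F_n$ the series $f=\sum_kg_k$ reduces to a finite sum. As $X$ is tower-determined, $f$ is continuous. Since $f\ge g_n$, the closed set $L(\{f\})$ contains all $s_n$, and therefore contains $L$.
\end{proof}

If $(B_\alpha)$ is a bounded resolution, then by Claim~\ref{cl:all} the compact sets $L(B_\alpha)\subset D$ satisfy the hypothesis of Theorem~\ref{t:Chr}. So $D$ is Polish, hence a $G_\delta$-set in the compact space $T$. Its complement $M$ is $\sigma$-compact.
\end{proof}

\begin{lemma}\label{l:quot} If $X$ is tower-determined and $M$ is $\sigma$-compact, then $X$ is sequential and $q:M\to X$ is quotient.
\end{lemma}

\begin{proof} Write $M=\bigcup_nM_n$ with $M_n$ compact. Let $S\subset X$ be sequentially closed and $x\in X\setminus S$. We shall find $f\in C(X)$ with $f(x)=1$ and $f\rest S=0$, which will show that $S$ is closed.

First note that every $t\in M$ with $q(t)\notin S$ has a member disjoint from $S$. Otherwise, enumerating $t$ as $\{N_i\}_{i\in\w}$, we could choose $x_i\in S\cap N_0\cap\dots\cap N_i$ and obtain a sequence in $S$ converging to $q(t)$.

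We construct closed sets $H_n\subset F_n$ and continuous functions $f_n:F_n\to\IR$ such that $H_n\cap S=\emptyset$ and $f_n$ vanishes on $F_n\setminus H_n$. Start with $F_0=H_0=\{x\}$ and $f_0(x)=1$.

Suppose that $F_n,H_n,f_n$ are given, and let $t\in M_n$. If $q(t)\notin S$, then $t$ has a member disjoint from $S$. If $q(t)\in S$, then $X\setminus H_n$ is a neighborhood of $q(t)$, so $t$ has a member disjoint from $H_n$. By the compactness of $M_n$, there are $A_n,A_n'\in\cN$ with
$$A_n\cap S=\emptyset,\qquad A_n'\cap H_n=\emptyset,\qquad M_n\subset (A_n\cup A_n')^*.$$
Put $F_{n+1}=F_n\cup A_n\cup A_n'$ and $H_{n+1}=H_n\cup A_n$. The function equal to $f_n$ on $F_n$ and to $0$ on $A_n'$ is well defined and continuous on the closed set $F_n\cup A_n'$. Let $f_{n+1}$ be any continuous extension of it to $F_{n+1}$. Then $f_{n+1}$ vanishes on $F_{n+1}\setminus H_{n+1}\subset(F_n\setminus H_n)\cup A_n'$, which completes the step.

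By Lemma~\ref{l:cover}, $(F_n)$ is a tower. Hence the common extension $f$ of the functions $f_n$ is continuous. It satisfies $f(x)=1$ and $f\rest S=0$. Thus $X$ is sequential.

Finally, let $S\subset X$ be such that $q^{-1}(S)$ is closed in $M$. For every compact $K\subset X$ the set $S\cap K=q(K^*\cap q^{-1}(S))$ is compact. So $S$ is sequentially closed, and hence closed.
\end{proof}

\section{Function spaces on $F_\sigma$-quotient spaces}\label{s:Lusin}

In this section $X$ is $F_\sigma$-quotient. Banakh and Wang code a function by its values and its moduli of continuity. We use a different coding, which is adapted to a given $k$-network and gives better estimates for $\dCF(X)$.

Let $\cK$ be a countable $k$-network of nonempty closed sets in $X$, and let $\cK_0\subset\cK$ be a subfamily consisting of compact sets. Let $\Lambda$ be the countable set of pairs $(N,I)$, where $N\in\cK$ and, for some rational numbers $r<s$,
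$$I=[r,s)\ \mbox{ if }N\in\cK_0,\qquad I=[r,s]\ \mbox{ if }N\notin\cK_0.$$
For $(N,I)\in\Lambda$ put $\langle N,I\rangle=\{f\in C(X):f(N)\subset I\}$. This set is locally closed in $C_k(X)$.

\begin{lemma}\label{l:code} There is a continuous bijection $\xi:P\to C_k(X)$ from a Polish space such that the image of every open set is a countable union of finite intersections of sets $\langle N,I\rangle$, $(N,I)\in\Lambda$, and their complements.
\end{lemma}

\begin{proof} Form the space $M$ of Section~\ref{s:types}, taking for $\cN$ the closure of $\cK\cup\{\emptyset,X\}$ under finite unions and intersections. By Lemmas~\ref{l:res} and \ref{l:sigma}, $M$ is a union of compact sets $M_n$, $n\in\w$. Let $P_0\subset2^\Lambda$ consist of the sets $\sigma\subset\Lambda$ such that
\begin{enumerate}
\item[(a)] if $(N,I),(N',I')\in\sigma$ and $N\cap N'\ne\emptyset$, then $I\cap I'\ne\emptyset$;
\item[(b)] for all $n,k\in\w$ we have $M_n\subset\bigcup\{N^*:(N,I)\in\sigma,\ |I|<2^{-k}\}$.
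\end{enumerate}
Here $|I|$ is the length of $I$. Condition (a) is closed. For fixed $n,k$, condition (b) is open, by the compactness of $M_n$. So $P_0$ is Polish.

Let $\sigma\in P_0$ and $x\in X$. The intervals $\bar I$ with $(N,I)\in\sigma$ and $x\in N$ pairwise intersect by (a). Some of them are arbitrarily short, by (b) applied to $t_x\in M$. So they have a unique common point, which we denote by $f_\sigma(x)$. Thus $f_\sigma(N)\subset\bar I$ for $(N,I)\in\sigma$.

\begin{claim} Each $f_\sigma$ is continuous, and the map $P_0\to C_k(X)$, $\sigma\mapsto f_\sigma$, is continuous.
\end{claim}

\begin{proof} Fix a compact $K\subset X$ and $k\in\w$. By (b) and Lemma~\ref{l:cover}, there are finitely many pairs $(N_i,I_i)\in\sigma$ with $|I_i|<2^{-k}$ and $K\subset\bigcup_iN_i$. For $x\in K$, the set $K\setminus\bigcup\{N_i:x\notin N_i\}$ is a neighborhood of $x$ in $K$, on which $|f_\sigma-f_\sigma(x)|<2^{-k}$. Hence $f_\sigma\rest K$ is continuous. Since $X$ is a $k$-space, $f_\sigma$ is continuous. Moreover, $|f_{\sigma'}-f_\sigma|<2^{-k}$ on $K$ for every $\sigma'\in P_0$ that contains these finitely many pairs.
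\end{proof}

For $f\in C(X)$ put $\sigma(f)=\{(N,I)\in\Lambda:f\in\langle N,I\rangle\}$. This set clearly satisfies (a). To check (b), take $t\in M$ and rational numbers $r<f(q(t))<s$ with $s-r<2^{-k}$. By Lemma~\ref{l:seq}(3), some $N\in\cK\cap t$ satisfies $f(N)\subset(r,s)$, as required. So $\sigma(f)\in P_0$, and evidently $f_{\sigma(f)}=f$.

It follows that $\xi:\sigma\mapsto f_\sigma$ is a continuous bijection of
$$P=\{\sigma\in P_0:\sigma=\sigma(f_\sigma)\}$$
onto $C_k(X)$. For each $(N,I)\in\Lambda$, the equivalence ``$(N,I)\in\sigma\Leftrightarrow f_\sigma\in\langle N,I\rangle$'' defines a constructible subset of $P_0$, and hence a $G_\delta$-set. So $P$ is Polish. Finally, $\xi$ maps $\{\sigma\in P:(N,I)\in\sigma\}$ onto $\langle N,I\rangle$, and these sets together with their complements form a subbase of $P$.
\end{proof}

Part (1) of the next lemma is Theorem~\ref{t:BW}(2), which comes out of the same argument.

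\begin{lemma}\label{l:classes} Let $X$ be an $F_\sigma$-quotient space.
\begin{enumerate}
\item $C_p(X)$ and $C_k(X)$ are $F_\sigma$-Lusin, and $\dCF(X)$ is $C_{\delta\sigma}$-Lusin.
\item If $X$ has a countable $k$-network of regular closed sets, then $\dCF(X)$ is $F_\sigma$-Lusin.
\item If $X$ has a countable $k$-network each member of which is compact or regular closed, then $\dCF(X)$ is $C_\sigma$-Lusin.
\end{enumerate}
\end{lemma}

\begin{proof} The map $\xi$ is continuous for all three topologies. Let $N\subset X$ be nonempty and closed. In $\dCF(X)$:
\begin{itemize}
\item $\{f:f\ge r\mbox{ on }N\}$ is closed, being the complement of $\bigcup_{x\in N}\lceil\{x\};r\rceil$;
\item $\{f:f\le s\mbox{ on }N\}$ is a $G_\delta$-set, being the intersection of the sets $\lceil\{x\};s+2^{-k}\rceil$, where $k\in\w$ and $x$ runs over a countable dense subset of $N$;
\item if $N$ is regular closed, then $\{f:f\le s\mbox{ on }N\}$ is closed, being the complement of $\lceil\Int N;s\rfloor$.
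\end{itemize}

For (1) and (2), take $\cK_0=\emptyset$. If $f\notin\langle N,I\rangle$, choose $x\in N$ with $f(x)\notin I$. There is $(N',I')\in\Lambda$ with $x\in N'$, $I'\cap I=\emptyset$ and $f\in\langle N',I'\rangle$. The set $\langle N',I'\rangle$ is disjoint from $\langle N,I\rangle$. So the complement of $\langle N,I\rangle$ is a countable union of sets of the same form.

Therefore $\xi$ maps open sets to countable unions of finite intersections of sets $\langle N,I\rangle$. These intersections are closed in $C_p(X)$ and $C_k(X)$, and are $C_\delta$-sets in $\dCF(X)$. If $\cK$ consists of regular closed sets, they are closed in $\dCF(X)$.

For (3), let $\cK$ be the given $k$-network and let $\cK_0$ consist of its compact members. For $N\in\cK_0$ we have $\langle N,[r,s)\rangle=\{f:f\ge r\mbox{ on }N\}\cap\lceil N;s\rceil$. For the other $N\in\cK$ the set $\langle N,[r,s]\rangle$ is closed. So all sets $\langle N,I\rangle$ are constructible in $\dCF(X)$, and Lemma~\ref{l:code} applies.
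\end{proof}

\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
$(1)\Ra(3),(5)$ The space $X$ is a $k$-space, so it is Ascoli and $C_k(X)$ is complete. By Lemma~\ref{l:classes}(1), $C_k(X)$ is Suslin.
\smallskip

The implication $(3)\Ra(4)$ is obvious.
\smallskip

$(4)\Ra(6)$ Since $C_k(X)$ is Suslin, $X$ is an $\aleph_0$-space. Lemma~\ref{l:res} gives a bounded resolution.
\smallskip

$(5)\Ra(2)$ and $(6)\Ra(2)$ In both cases $X$ is an $\aleph_0$-space and $C_k(X)$ has a bounded resolution. By Lemma~\ref{l:tower}, $X$ is tower-determined. The zero-dimensional metrizable space $M$ is $\sigma$-compact by Lemma~\ref{l:sigma}. The map $q:M\to X$ is compact-covering by Lemma~\ref{l:cover} and quotient by Lemma~\ref{l:quot}.
\smallskip

The implication $(2)\Ra(1)$ is obvious.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}] By Lemma~\ref{l:classes}(1), condition (1) implies (2)--(10). Each of (2)--(10) implies (8) by Theorem~\ref{t:BW}(3), and $(8)\Ra(1)$ by Theorem~\ref{t:main}.

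Every $F_\sigma$-quotient space is separable and universally $\w^\w$-based \cite[7.8.10]{Ban}. For every separable universally $\w^\w$-based space $X$, the space $C_k(X)$ is Suslin (\cite[7.5.1]{Ban}; see also \cite[Theorem 1.5]{BW}). These two results give $(1)\Ra(11)\Ra(8)$.
\end{proof}

\section{Borel classes in the Fell hypograph topology}\label{s:Fell}

In Lemmas~\ref{l:Baire}--\ref{l:Cs}, $X$ is a tower-determined $\aleph_0$-space and $\cN$ is a $k$-network as in Section~\ref{s:types}.

Given a tower $(F_m)$, put $R_m=\overline{\Int F_m}$. A \emph{box} is a set of the form
$$[f;m]=\{g\in C(X):g\rest F_m=f\rest F_m\}.$$
Boxes form a base of a topology $\rho$ on $C(X)$ that is finer than the compact-open topology. It is generated by the metric $\inf(\{2\}\cup\{2^{-m}:f\rest F_m=g\rest F_m\})$. This metric is complete: a Cauchy sequence is eventually constant on each $F_m$, and its pointwise limit is continuous because $X$ is tower-determined.

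\begin{lemma}\label{l:Baire} Let a box $[f_0;m_0]$ be covered by countably many locally closed subsets of $\dCF(X)$. Then there are a member $D$ of the cover, a box $[f;m]\subset[f_0;m_0]$ with $m\ge m_0$, and a compact set $C\subset X$ such that
$$D\supset\{g\in C(X):g\ge f\mbox{ on }F_m,\ \ g=f\mbox{ on }R_m\cup C\}.$$
If all members of the cover are closed, we can take $C=\emptyset$.
\end{lemma}

\begin{proof} By the Baire theorem, some member $D$ of the cover is $\rho$-dense in a box $[f;m]\subset[f_0;m_0]$. We may assume that $m\ge m_0$ and $f\in D$. Write $D=V\cap\Phi$ with $V$ open and $\Phi$ closed in $\dCF(X)$, taking $V=C(X)$ if $D$ is closed. Then $[f;m]\subset\Phi$. Since $V$ is also a neighborhood of $f$ in $C_k(X)$, there is a compact set $C$ (empty if $V=C(X)$) such that $V$ contains every $g$ that agrees with $f$ on $C$.

It remains to show the following: if $g\ge f$ on $F_m$ and $g=f$ on $R_m$, then $g$ is in the closure of $[f;m]$ in $\dCF(X)$. Let
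$$O=\bigcap_i\lceil K_i;r_i\rceil\cap\bigcap_j\lceil U_j;s_j\rfloor$$
be a basic neighborhood of $g$. The nonempty open set $\{y\in U_j:g(y)>s_j\}$ either meets $X\setminus F_m$ or lies in $R_m$. So it contains a point $y_j\in(X\setminus F_m)\cup R_m$.

The function equal to $f$ on $F_m$ and to $g$ at the finitely many points $y_j$ is well defined and continuous on a closed set. Extend it to $h\in C(X)$. Then $\min\{h,g\}$ equals $f$ on $F_m$, does not exceed $g$, and equals $g$ at each $y_j$. So it belongs to $[f;m]\cap O$.
\end{proof}

\begin{lemma}\label{l:adapt} Let $K\subset U\subset X$ with $K$ compact and $U$ open. There are a tower $(F_m)$ of members of $\cN$ and sets $A_m\in\cN$ such that $K\subset F_0$ and $K\cap R_m\subset\overline{\Int A_m}\subset U$ for all $m$.
\end{lemma}

\begin{proof} Consider the sets $A\cup A'$, where $A,A'\in\cN$, $A\subset U$ and $A'\cap K=\emptyset$. They form a countable family closed under finite unions. Choose an open set $V$ with $K\subset V\subset\bar V\subset U$. Every compact set $Q$ is the union of the compact sets $Q\cap\bar V\subset U$ and $Q\setminus V\subset X\setminus K$, so it lies in a member of this family. Hence the family contains a tower $F_m=A_m\cup A_m'$ with $K\subset F_0$. On the open neighborhood $X\setminus A_m'$ of $K$ the sets $F_m$ and $A_m$ coincide. Therefore $K\cap R_m\subset\overline{\Int A_m}\subset A_m\subset U$.
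\end{proof}

\begin{lemma}\label{l:perfect} If $\dCF(X)$ is perfect, then $\{\overline{\Int A}:A\in\cN\}$ is a $k$-network in $X$.
\end{lemma}

\begin{proof} Let $K\ne\emptyset$ be a compact subset of an open set $U$, and take the tower from Lemma~\ref{l:adapt}. The set $\lceil K;1\rceil$ is a countable union of closed sets and contains the box $[0;0]$. By Lemma~\ref{l:Baire}, there are $f$ and $m$ such that $f+\varphi\in\lceil K;1\rceil$ for every continuous $\varphi\ge0$ vanishing on $R_m$. Such a $\varphi$ can be arbitrarily large at any point outside $R_m$. Hence $K\subset R_m$, and so $K\subset\overline{\Int A_m}\subset U$.
\end{proof}

\begin{lemma}\label{l:Cs} If $\dCF(X)$ is $C_\sigma$-Lusin, then $X$ has a countable $k$-network each member of which is compact or regular closed.
\end{lemma}

\begin{proof} By assumption, $C(X)$ carries a complete separable metric $d$ whose topology is finer than that of $\dCF(X)$, and such that every $d$-open set is a countable union of locally closed subsets of $\dCF(X)$.

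Let $K$ be a compact subset of an open set $U$, and take the tower from Lemma~\ref{l:adapt}. Intersecting the members of $\cN$ that contain $K$, we get sets $U\supset N_0\supset N_1\supset\dots\supset K$ in $\cN$ such that every neighborhood of $K$ contains some $N_k$. Note that $K\cup\{z_k\}_{k\in\w}$ is compact for any choice of points $z_k\in N_k$.

\begin{claim}\label{cl:Cs} There are $k,m\in\w$ and a compact set $C\subset X$ with $N_k\subset R_m\cup C$.
\end{claim}

\begin{proof} Suppose not. We construct decreasing $d$-open sets $B_n$, boxes $[f_n;m_n]\subset B_n$ and points $z_n\in N_n$ such that $B_{n+1}$ has $d$-diameter less than $2^{-n}$ and
\begin{equation}\label{e:z}
z_i\in F_{m_n}\quad\mbox{and}\quad f_n(z_i)\ge i\qquad\mbox{for all }i<n.
\end{equation}
Start with $B_0=C(X)$ and any box.

At step $n$, write $B_n$ as a countable union of $d$-open sets of diameter less than $2^{-n}$. Write each of these as a countable union of locally closed subsets of $\dCF(X)$. Apply Lemma~\ref{l:Baire} to the resulting cover of $[f_n;m_n]$, and obtain $D$, $[f;m]$ and $C$. Let $B_{n+1}$ be one of the small $d$-open sets that contains $D$.

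By our supposition, there is a point $z_n\in N_n\setminus(R_m\cup C)$. Choose a continuous $\varphi\ge0$ that vanishes on $R_m\cup C$ and satisfies $f(z_n)+\varphi(z_n)\ge n$. Put $f_{n+1}=f+\varphi$, and choose $m_{n+1}\ge m$ with $C\cup\{z_n\}\subset F_{m_{n+1}}$. Every $g\in[f_{n+1};m_{n+1}]$ satisfies $g\ge f$ on $F_m$ and $g=f$ on $R_m\cup C$. Hence $[f_{n+1};m_{n+1}]\subset D\subset B_{n+1}$. For $i<n$ we have $f_{n+1}(z_i)\ge f(z_i)=f_n(z_i)$, so \eqref{e:z} is preserved.

The sequence $(f_n)$ is $d$-Cauchy, so it converges in $\dCF(X)$ to some $f_\infty\in C(X)$. The sets $\{g:g(z_i)\ge i\}$ are closed in $\dCF(X)$, and therefore $f_\infty(z_i)\ge i$ for all $i$. Thus $f_\infty$ is unbounded on the compact set $K\cup\{z_i\}_{i\in\w}$, which is impossible.
\end{proof}

For $k,m,C$ as in the claim, the set $\overline{N_k\setminus R_m}\subset N_k\cap C$ is compact, and
$$K\subset\overline{\Int A_m}\cup\overline{N_k\setminus R_m}\subset U.$$
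So the required $k$-network consists of the sets $\overline{\Int A}$ and of those sets $\overline{N\setminus\overline{\Int F}}$ that are compact, where $A,N,F\in\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Cs}] $(1)\Ra(2)$ By Corollary~\ref{c:main}, $X$ is $F_\sigma$-quotient. So it is a tower-determined $\aleph_0$-space, and Lemma~\ref{l:Cs} applies. The implication $(2)\Ra(1)$ is Lemma~\ref{l:classes}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Fs}] $(1)\Ra(2)$ If $\xi$ witnesses the $F_\sigma$-Lusin property, then every open set $V=\xi(\xi^{-1}(V))$ is an $F_\sigma$-set. The implication $(2)\Ra(3)$ follows from Corollary~\ref{c:main} and Lemma~\ref{l:perfect}. The implication $(3)\Ra(1)$ is Lemma~\ref{l:classes}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:metr}] In a separable metrizable space, the closures of the members of a countable base form a $k$-network of regular closed sets. So Theorem~\ref{t:Fs} applies to every $\sigma$-compact metrizable space.

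If $X$ is weakly locally compact, then $\dCF(X)$ is regular \cite[Theorem 3.7]{McN}. If $X$ is also $F_\sigma$-quotient, then $\dCF(X)$ is Suslin, and hence hereditarily Lindel\"of. Regular hereditarily Lindel\"of spaces are perfect, so Theorem~\ref{t:Fs} applies again.
\end{proof}

\section{Discussing Examples~\ref{ex:Fell} and \ref{ex:filter}}\label{s:ex}

\subsection*{Example~\ref{ex:Fell}} Let $Z=Z_0\cup\{\infty\}$ be a countable metrizable space whose only non-isolated point is $\infty$. Let $X=Z\cup(Z_0\times\w)$ be the quotient of $Z\oplus(Z_0\times(\w+1))$ obtained by identifying $(z,\w)$ with $z$ for all $z\in Z_0$.

The points of $Z_0\times\w$ are isolated and form a dense set. Each $S_z=\{z\}\cup(\{z\}\times\w)$ is a clopen convergent sequence. The sets
$$O\cup\{(z,l):z\in O\cap Z_0,\ l\ge\varphi(z)\},$$
where $O$ is a neighborhood of $\infty$ in $Z$ and $\varphi:Z_0\to\w$, form a clopen base at $\infty$. So $X$ is a countable Tychonoff $F_\sigma$-quotient space containing $Z$ as a closed subspace.

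Let $\cK$ be any countable family of subsets of $X$. A regular closed set containing $\infty$ is the closure of its intersection with $Z_0\times\w$, so it meets $\{z\}\times\w$ for infinitely many $z$. Hence from each such member of $\cK$ we can pick a point of $Z_0\times\w$, using each $z$ at most once. The chosen points form a closed set. Its complement $U\supset Z$ has the following property:
\begin{itemize}
\item[$(*)$] no regular closed member of $\cK$ contained in $U$ contains $\infty$.
\end{itemize}
Thus $X$ has no countable $k$-network of regular closed sets. By Theorem~\ref{t:Fs}, $\dCF(X)$ is not $F_\sigma$-Lusin. If $Z$ is a convergent sequence, then $X$ is the Arens space, which is $G$-quotient. This gives the first space.

Now take $Z$ that is not locally compact, for instance the countable metric fan. Let $(O_i)$ be a decreasing base at $\infty$ in $Z$. The sets $O_i$ are closed and non-compact. List the compact members of $\cK\cup\{\emptyset\}$ as $C_0,C_1,\dots$, and choose $w_i\in O_i\setminus(\{\infty\}\cup C_0\cup\dots\cup C_i)$. Then $K=\{\infty\}\cup\{w_i\}_{i\in\w}$ is an infinite compact subset of $U$.

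Every compact member of $\cK$ has finite intersection with $K$. By $(*)$, so does every regular closed member contained in $U$. Hence $\cK$ is not a $k$-network of the kind described in Theorem~\ref{t:Cs}, and $\dCF(X)$ is not $C_\sigma$-Lusin.

\subsection*{Example~\ref{ex:filter}} For $a\in2^\w$ let $b_a=\{a\rest n:n\in\w\}$ be the corresponding branch of $2^{<\w}$. Given an analytic set $S\subset2^\w$, let $\cI$ be the ideal on $2^{<\w}$ generated by the finite sets and the branches $b_a$, $a\in S$. Let $\cJ$ be the ideal of all $E\subset2^{<\w}\times\w$ such that
$$\{s\in2^{<\w}:E\cap(\{s\}\times\w)\mbox{ is infinite}\}\in\cI.$$
Let $X=(2^{<\w}\times\w)\cup\{\infty\}$, where all points other than $\infty$ are isolated and the neighborhoods of $\infty$ are the complements of members of $\cJ$.

Every infinite subset of $2^{<\w}\times\w$ has an infinite subset in $\cJ$. So compact subsets of $X$ are finite, $X$ is an $\aleph_0$-space, and $C_k(X)=C_p(X)$ is a subspace of the Polish space $\IR^X$.

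The ideal $\cI$ is analytic. A set $E$ belongs to $\cI$ if and only if it is covered by finitely many branches and every $a$ with $E\cap b_a$ infinite lies in $S$. So if $S$ is Borel, then $\cI$ is also coanalytic, and hence Borel. A function $f\in\IR^X$ is continuous if and only if $\{y:|f(y)-f(\infty)|>2^{-k}\}\in\cJ$ for all $k$. Therefore $C_k(X)$ is analytic in $\IR^X$, and it is Borel if $S$ is Borel.

The map $2^\w\to\IR^X$ sending $a$ to the characteristic function of $b_a\times\w$ is continuous, and the preimage of $C(X)$ under it is $S$. A subspace of a Polish space is Lusin if and only if it is Borel \cite[13.7, 15.1]{Ke}. If it is $F_\sigma$-Lusin, then it is an $F_{\sigma\delta}$-set \cite[Theorem 3.1]{BW}. So a non-Borel analytic set $S$ gives $X_1$, and a Borel set $S$ that is not $F_{\sigma\delta}$ gives $X_2$.

\end{document}
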